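\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newenvironment{defi}{\par\medskip\noindent{\sc Definition}. }{\par\medskip}
\newenvironment{notas}{\par\medskip\noindent{\sc Notations}. }{\par\medskip}
\newenvironment{remk}{\par\medskip\noindent{\sc Remark}. }{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\DMI}{\mathrm{DMI}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Graph selectors and dynamical Maslov index]{A short proof of the vanishing of the dynamical Maslov index on graph selectors}
\author{Claude}
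\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnaud, Florio and Roos proved that the image of a Lagrangian graph by a conformally symplectic isotopy of a cotangent bundle has a graph selector on which the dynamical Maslov index vanishes. They deduced the existence of invariant measures with zero asymptotic index. We give a short proof of both results, valid for $C^1$ isotopies. The index of an orbit is half the signature of the Hessian of an explicit discrete action, and this signature is zero at a minimax point. No existence theorem for generating functions or graph selectors is assumed.
\end{abstract}

\maketitle

\section{Introduction and Main Results.}

Let $M$ be a closed $d$-dimensional manifold and let $\pi:\M=T^*M\to M$ be its cotangent bundle, with Liouville form $\lambda$ and symplectic form $\omega=-d\lambda$. We consider diffeomorphisms $f$ of $\M$ that are {\sl conformally symplectic}, meaning that $f^*\omega$ is a constant multiple of $\omega$. Hamiltonian systems, with or without a linear damping, provide examples.

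Such maps act on the bundle $\Lambda$ of Lagrangian subspaces of $T\M$. Given an isotopy $(\phi_s)_{s\in I}$ of them and $L\in\Lambda$, one can therefore count, with signs, the times at which $D\phi_sL$ fails to be transverse to the fibers of $\pi$. This count is the {\sl dynamical Maslov index} $\DMI(L,(\phi_s)_{s\in I})$. For a Tonelli Hamiltonian, orbits of index zero are found by minimizing the action. Arnaud, Florio and Roos \cite{AFR} discovered that they also exist in the absence of convexity. Our purpose is to give a simpler proof of their theorem \cite[Theorem 1.1]{AFR}\footnote{We follow the numbering of the arXiv version.}.

Throughout, an {\sl isotopy} is a path of $C^1$ diffeomorphisms that is continuous for the $C^1$ convergence on compact sets. A {\sl Lagrangian graph} is the graph of a closed $1$-form of class $C^1$.

\begin{theorem}\label{Tmain}
Let $(\phi_t)_{t\in[0,1]}$ be a conformally symplectic isotopy of $\M$ starting at the identity, and let $\cl$ be a Lagrangian graph. There are a smooth closed $1$-form $\eta$ on $M$, a Lipschitz function $u:M\to\R$ and an open set $U\subset M$ of full Lebesgue measure, on which $u$ is $C^2$, with the following property. For every $q\in U$, the point $x=\phi_1^{-1}(\eta(q)+du(q))$ belongs to $\cl$, the subspace $D\phi_1(T_x\cl)$ is transverse to the fiber, and
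\[
\DMI\big(T_x\cl,(\phi_s)_{s\in[0,1]}\big)=0 .
\]
\end{theorem}

The main consequence of this theorem concerns the asymptotic index, which goes back to Ruelle \cite{Rue}.

\begin{defi}
The {\sl asymptotic Maslov index} of $x\in\M$ is
\[
\DMI_\infty(x)=\lim_{t\to+\infty}\frac1t\,\DMI\big(L,(\phi_s)_{s\in[0,t]}\big),\qquad L\in\Lambda_x,
\]
if this limit exists. The choice of $L$ is irrelevant, see Lemma \ref{Losc}. The asymptotic Maslov index of a probability measure $\mu$ is $\int\DMI_\infty\,d\mu$.
\end{defi}

\begin{cor}[{\cite[Corollary 1.1]{AFR}}]\label{Cmeasure}
Let $(\phi_t)$ be a conformally symplectic isotopy with $\phi_0=\Id$ and $\phi_{t+1}=\phi_t\circ\phi_1$. Let $\cl$ be Hamiltonianly isotopic to a Lagrangian graph, and assume that $\bigcup_{t\geq0}\phi_t(\cl)$ is relatively compact. Then the set
\[
\Omega=\bigcap_{T\geq0}\overline{\bigcup_{t\geq T}\phi_t(\cl)}
\]
carries a $\phi_1$-invariant probability measure with zero asymptotic Maslov index. When $(\phi_t)$ is a flow, there is such a measure that is invariant by the flow.
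\end{cor}

We also recover \cite[Proposition 1.1]{AFR}, without appealing to the uniqueness of the graph selector.

\begin{cor}\label{Cindep}
For conformally symplectic isotopies starting at the identity, $\DMI(L,(\phi_s)_{s\in[0,1]})$ depends only on $L$ and $\phi_1$.
\end{cor}

Let us compare our argument with that of \cite{AFR}, the only earlier proof of Theorem \ref{Tmain} that we know. There, generating functions are provided by theorems of Sikorav \cite{Sik} and Arnaud--F\'ejoz \cite{AFe}. The Maslov index is compared with the Morse index along arcs drawn {\sl in a fixed Lagrangian submanifold}, by means of a symplectic reduction and a perturbation to general position. A homotopy argument then shows that all the orbits selected at time $t$ have the same index $n_t$. Finally, the regularity of the selector in $(q,t)$ is studied in order to prove that $n_t$ does not depend on $t$.

We compare the two indices {\sl along the orbit itself}, letting the generating function vary with time. This computes the dynamical index directly, so the last two steps disappear, and no selector is needed at intermediate times. The comparison is proved by completing a square in two ways, with no reduction and no genericity. The generating functions are given by the single recursion \eqref{Estep}. Beyond elementary topology, the proof of Theorem \ref{Tmain} uses only the definition of the Maslov index, Sard's theorem and the basic fact of Morse theory stated in Subsection \ref{SSselector}.

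The ideas behind the separate steps are not ours. The recursion is a version of Chaperon's broken geodesics \cite{Cha84}, which were brought to cotangent bundles by Laudenbach and Sikorav \cite{LS,Sik}; for the use of an embedding of $M$ in a Euclidean space, see Brunella \cite{Bru}. The link between Maslov index and Hessians of generating functions is due to H\"ormander \cite{Hor} and Viterbo \cite{Vit}, and it was used for paths of generating functions by Th\'eret \cite{The}, see also \cite{Maz}. Graph selectors are due to Chaperon and Sikorav, see \cite{Cha91,PPS}. From \cite{AFR} we keep two ideas: correcting the isotopy by closed forms, and exploiting the Morse index of the selected critical point. We prove each of these steps in the form that we need.

\medskip
\noindent{\it Organisation of the paper.} Section \ref{Smaslov} expresses the Maslov index as a difference of signatures. In Section \ref{Sgf} we build the generating functions and the selector. Theorem \ref{Tmain} is proved in Section \ref{Sproof}, and the two corollaries in Section \ref{Sappl}.

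\section{On Maslov index and generating functions}\label{Smaslov}

\subsection{Reminders on the Maslov index}\label{SSreminders}
We write $V=\ker D\pi$ for the vertical bundle. The signature $\sgn P$ of a symmetric matrix, invertible or not, is the number of its positive eigenvalues minus the number of its negative ones.

Work in a cotangent chart $(q,p)$ and let $K$ be a symmetric $d\times d$ matrix. The Lagrangian subspaces transverse to the graph $\{\delta p=K\delta q\}$ are parametrized by the symmetric matrices $P$, through
\[
L(K,P)=\{(\delta q,\delta p):\ \delta q=P(\delta p-K\delta q)\}.
\]
Every Lagrangian subspace is transverse to some such graph. We use the Maslov index in the form of Robbin and Salamon \cite[Theorem 2.3]{RS}; see \cite[Sections 1 and 2]{AFi} for cotangent bundles. It assigns a half-integer $\MI(\Gamma)$ to every continuous path $\Gamma:[a,b]\to\Lambda$. It is additive under concatenation and invariant under homotopies with fixed ends. If $\Gamma(t)=L(K_t,P_t)$ in a cotangent chart, with $K_t$ and $P_t$ continuous, then
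\begin{equation}\label{Elocal}
\MI(\Gamma)=\tfrac12\big(\sgn P_a-\sgn P_b\big).
\end{equation}
Since $L(K,P)\cap V\simeq\ker P$, a generic crossing with the vertical is a change of sign of one eigenvalue of $P_t$ and contributes $\pm1$. So for paths whose ends are transverse to $V$, this is the signed count of crossings used in \cite{AFR}. By definition, $\DMI(L,(\phi_s)_{s\in I})=\MI((D\phi_sL)_{s\in I})$.

\begin{remk}
Let $\tau_t(q,p)=(q,a_tp+\eta_t(q))$, where the number $a_t>0$ and the closed form $\eta_t$ depend continuously on $t$ (the latter in the $C^1$ topology). Then $D\tau_t$ maps $L(K,P)$ to $L(a_tK+D\eta_t,P/a_t)$. By \eqref{Elocal} and additivity, every path $\Gamma$ satisfies
\begin{equation}\label{Einv}
\MI\big((D\tau_t\,\Gamma(t))_t\big)=\MI(\Gamma).
\end{equation}
\end{remk}

\subsection{The Maslov index as a difference of signatures}

\begin{defi}
A $C^2$ function $S:M\times\R^k\to\R$ {\sl generates} a compact Lagrangian submanifold $\cl$ if $0$ is a regular value of $\partial_\xi S$ and if
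\[
j_S:\cC_S=\{\partial_\xi S=0\}\to\M,\qquad j_S(q;\xi)=(q,\partial_qS(q;\xi))
\]
is an embedding with image $\cl$. We call $S$ a {\sl GFQI} (generating function quadratic at infinity) if moreover, for some non-degenerate quadratic form $Q(\xi)$, the function $S-Q$ and its first derivatives are bounded. For $x\in\cl$ we put
\[
H_S(x)=\partial^2_{\xi\xi}S\big(j_S^{-1}(x)\big).
\]
\end{defi}

A vector $(0,\delta\xi)$ is tangent to $\cC_S$ exactly when $\delta\xi\in\ker H_S(x)$. Hence $T_x\cl$ is transverse to $V$ if and only if $H_S(x)$ is invertible.

\begin{proposition}\label{Psign}
For $t\in[0,1]$, let $S_t:M\times\R^k\to\R$ generate $\cl_t$ and let $x_t\in\cl_t$. Assume that $t\mapsto S_t$ is continuous for the $C^2$ convergence on compact sets and that $t\mapsto j_{S_t}^{-1}(x_t)$ is continuous. Then
\[
\MI\big((T_{x_t}\cl_t)_{t\in[0,1]}\big)=\tfrac12\big(\sgn H_{S_1}(x_1)-\sgn H_{S_0}(x_0)\big).
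\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Psign}]
Both sides are additive under subdivision of $[0,1]$. We may thus assume that $T_{x_t}\cl_t=L(K,P_t)$ in one cotangent chart, with $K$ fixed. Evaluating at $j_{S_t}^{-1}(x_t)$ and dropping the subscript $t$, set
\[
G=\begin{pmatrix}A&B\\B^T&H\end{pmatrix}
=\begin{pmatrix}\partial^2_{qq}S-K&\partial^2_{q\xi}S\\ \partial^2_{\xi q}S&\partial^2_{\xi\xi}S\end{pmatrix}.
\]
In the coordinates $(X,Y)=(\delta q,\delta p-K\delta q)$, the two descriptions of $T_x\cl$ read
\[
\{(X,Y):\ X=PY\}=\{(X,Y):\ G(X,\Xi)=(Y,0)\text{ for some }\Xi\in\R^k\}.
\]
If $G(X,\Xi)=0$, this gives $X=0$. Then $(0,\Xi)$ is tangent to $\cC_S$ and killed by $Dj_S$, so $\Xi=0$. Therefore $G$ is invertible, and $P$ is the upper left block of $G^{-1}$.

Consider the quadratic form $F(X,\Xi,Y)=G(X,\Xi)\cdot(X,\Xi)-2X\cdot Y$. With $W=(X,\Xi)-G^{-1}(Y,0)$ and $Z=Y-\frac12AX-B\Xi$, we have
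\[
F=GW\cdot W-PY\cdot Y\qquad\text{and}\qquad F=H\Xi\cdot\Xi-2X\cdot Z .
\]
Both $(W,Y)$ and $(X,\Xi,Z)$ are systems of linear coordinates, and $X\cdot Z$ has signature zero. Hence $\sgn G-\sgn P=\sgn H$. As $G$ stays invertible, its signature does not depend on $t$, and \eqref{Elocal} gives the result.
\end{proof}

\section{Generating functions along an isotopy and graph selectors}\label{Sgf}

\subsection{An explicit discrete action}
A diffeomorphism $f$ of $\M$ is {\sl exact} if $f^*\lambda-\lambda=dF$ for some $C^1$ function $F$.

\begin{proposition}\label{Pgf}
Let $(\psi_t)_{t\in[0,1]}$ be an isotopy of exact diffeomorphisms with $\psi_0=\Id$, and let $\cl_0$ be the graph of $dg$, where $g\in C^2(M)$. For some $m\geq2$, the submanifolds $\cl_t=\psi_t(\cl_0)$ have GFQIs $S_t:M\times\R^{2m}\to\R$ whose quadratic form has signature zero, and which satisfy the hypotheses of Proposition \ref{Psign} along every orbit $x_t=\psi_t(x_0)$, $x_0\in\cl_0$.
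\end{proposition}

\begin{notas}
Embed $M$ in $\R^N$, $N\geq2$, and use the induced metric to view covectors of $M$ as tangent vectors. For $(q,v)\in M\times\R^N$, let $\iota(q,v)\in T_q^*M$ be the orthogonal projection of $v$ on $T_qM$. Then $\iota^*\lambda=v\cdot dq$.

Choose $\delta>0$ such that the nearest point projection $r$ onto $M$ is smooth on the $2\delta$-neighbourhood of $M$. For $q\in M$, $Dr(q)$ is the orthogonal projection on $T_qM$. Let $\chi:\R^N\to[0,1]$ be smooth, equal to $1$ on $\{|z|\leq\delta\}$ and supported in $\{|z|<2\delta\}$. The map
\[
\rho:M\times\R^N\to M,\qquad \rho(q,z)=r(q+\chi(z)z)
\]
has bounded derivative. We put $c=\sup\|\partial_z\rho\|\geq1$.
\end{notas}

\begin{lemma}\label{Lstep}
Let $R>0$ and let $f$ be an exact diffeomorphism such that
\begin{itemize}
\item[$(*)$] for $|v|<2R$, the map $\pi\circ f\circ\iota(\cdot,v)$ is a diffeomorphism of $M$ that moves every point by less than $\delta$.
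\end{itemize}
There is a compactly supported $C^2$ function $h$ on $M\times\R^N$ with the following property. If $S$ is a GFQI of $\cl\subset\{|p|<R/c\}$, then
\begin{equation}\label{Estep}
S'(q;\xi,v,z)=S(\rho(q,z);\xi)-v\cdot z+h(q,v),\qquad v,z\in\R^N,
\end{equation}
is a GFQI of $f(\cl)$. Moreover, if $j_S(\bar q;\xi)=(\bar q,\bar p)$ and $f(\bar q,\bar p)=(q,p)$, then
\begin{equation}\label{Ecrit}
j_{S'}^{-1}(q,p)=(q;\xi,\bar p,\bar q-q).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lstep}]
By $(*)$, for $|v|<2R$ the relation $(q,p)=f(\iota(\bar q,v))$ defines $\bar q$ and $p$ as $C^1$ functions of $(q,v)$. Pulling back $f^*\lambda-\lambda=dF$ by $\iota$ gives $p\cdot dq-v\cdot d\bar q=d(F\circ\iota)$. So the function $h_0(q,v)=F(\iota(\bar q,v))+v\cdot(\bar q-q)$ satisfies
\begin{equation}\label{Edh}
dh_0=(p-v)\cdot dq+(\bar q-q)\cdot dv ,
\end{equation}
and in particular it is $C^2$. Let $h$ be the product of $h_0$ by a fixed cut-off function of $v$, equal to $1$ on $\{|v|\leq R\}$ and supported in $\{|v|<2R\}$. If $Q$ is the quadratic form of $S$, then $S'-(Q(\xi)-v\cdot z)$ and its first derivatives are bounded.

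Consider a point of $\cC_{S'}$. The equation $\partial_\xi S'=0$ says that $(\rho(q,z);\xi)\in\cC_S$, so $|\partial_qS|<R/c$ there. The equation $\partial_zS'=0$ then gives $|v|<R$, and $\partial_vS'=0$ gives $z=\bar q-q$. Hence $\cC_{S'}$ lies in the open set $\mathcal O=\{|v|<R,\ |z|<\delta\}$, where no cut-off is active. Put $y=q+z$ and $\tilde S(y;\xi)=S(r(y);\xi)$. By \eqref{Edh}, we have on $\mathcal O$
\[
dS'=p\cdot dq+(\bar q-y)\cdot dv+\partial_\xi\tilde S\cdot d\xi+(\partial_y\tilde S-v)\cdot dy .
\]
Expressed in the coordinates $(\bar q,\xi,v,y)$ of $\mathcal O$, the derivative of $S'$ along the fiber is therefore
\begin{equation}\label{Efiber}
(\partial_vS',\ \partial_\xi S',\ \partial_zS')=\big(\bar q-y,\ \ \partial_\xi\tilde S(y;\xi),\ \ \partial_y\tilde S(y;\xi)-v\big).
\end{equation}
It vanishes exactly when
\[
y=\bar q,\qquad(\bar q;\xi)\in\cC_S,\qquad v=\partial_qS(\bar q;\xi).
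\]
By $(*)$, every $(\bar q;\xi)\in\cC_S$ gives in this way a point of $\mathcal O$, so $\cC_{S'}$ is a $C^1$ graph over $\cC_S$. At such a point $dS'=p\cdot dq$, that is, $j_{S'}=f(\iota(\bar q,v))=f(j_S(\bar q;\xi))$. Thus $j_{S'}$ is an embedding onto $f(\cl)$ and \eqref{Ecrit} holds.

Finally, the map \eqref{Efiber} is a submersion at its zeros, because its derivative is triangular. Varying $y$, we give any value to the first component. Varying $(\bar q,\xi)$ while keeping $y=\bar q$, we then adjust the second one without changing the first, since $0$ is a regular value of $\partial_\xi S$. Varying $v$, we adjust the third one alone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pgf}]
Choose $R$ such that all the $\cl_t$ lie in $\{|p|<R/c\}$, and write
\[
\psi_t=f_{n,t}\circ\dots\circ f_{1,t},\qquad f_{i,t}=\psi_{it/n}\circ\psi_{(i-1)t/n}^{-1}.
\]
When $n\to\infty$, the exact diffeomorphisms $f_{i,t}$ tend to the identity in the $C^1$ sense on compact sets, uniformly in $(i,t)$. The diffeomorphisms of $M$ form a $C^1$-open set, so for $n$ large all the $f_{i,t}$ satisfy $(*)$.

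Start from $g$, which is a GFQI of $\cl_0$ with $k=0$, and apply Lemma \ref{Lstep} to $f_{1,t},\dots,f_{n,t}$ in turn. We obtain a GFQI $S_t$ of $\cl_t$ with quadratic form $-\sum_{i=1}^nv_i\cdot z_i$, and $m=nN$. Normalize the primitives $F$ to vanish at a chosen point of each component of $\M$. By \eqref{Edh}, the functions $h$, and hence $S_t$, then depend continuously on $t$ in the $C^2$ sense. By \eqref{Ecrit}, $j_{S_t}^{-1}(\psi_t(x_0))$ is continuous in $t$.
\end{proof}

\subsection{The signature along a graph selector}\label{SSselector}
We use singular homology with coefficients in $\Z/2$, and the following fact from Morse theory \cite[Chapter I, Section 4]{Chang}. Let $\Phi$ be a $C^2$ function on $\R^k$ whose critical points are non-degenerate, and such that $|d\Phi|\to\infty$ at infinity. For $a\in\R$ and $\varepsilon>0$ small, the dimension of $H_m(\{\Phi\leq a+\varepsilon\},\{\Phi\leq a-\varepsilon\})$ is the number of critical points with value $a$ and Morse index $m$.

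\begin{proposition}\label{Pselector}
Let $S:M\times\R^{2m}\to\R$, $m\geq2$, be a GFQI of $\cl$ whose quadratic form $Q$ has signature zero. There are a Lipschitz function $w:M\to\R$ and an open set $U\subset M$ of full measure, on which $w$ is $C^2$, such that for every $q\in U$
\[
dw(q)\in\cl\qquad\text{and}\qquad H_S(dw(q))\text{ is invertible with signature zero.}
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pselector}]
Write $\R^{2m}=E^-\oplus E^+$, with $Q$ negative definite on $E^-$ and positive definite on $E^+$. Both spaces have dimension $m$. Fix $b>\sup|S-Q|$ and let $\sigma$ be a fundamental cycle of the sphere $E^-\cap\{Q=-2b\}$. Define
\[
w(q)=\inf_{\partial\Delta=\sigma}\ \max_{\xi\in|\Delta|}S(q;\xi),
\]
where $\Delta$ runs over the $m$-chains of $\R^{2m}$ bounded by $\sigma$, and $|\Delta|$ is the support of $\Delta$. The complement of $E^+$ retracts onto the sphere, so every such chain meets $E^+$. Hence $w(q)\geq-b$, whereas $S(q;\cdot)<-b$ on the sphere. Since $\partial_qS$ is bounded, $w$ is Lipschitz.

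Let $U_0$ be the set of regular values of $\pi|_\cl$. It is open by compactness, and it has full measure by Sard's theorem for $C^1$ maps between manifolds of the same dimension. For $q\in U_0$, the function $\Phi=S(q;\cdot)$ satisfies the hypotheses of the fact above. By the definition of $w$, for $\varepsilon$ small the cycle $\sigma$ lies in $\{\Phi\leq w(q)-\varepsilon\}$, is not a boundary there, and is a boundary in $\{\Phi\leq w(q)+\varepsilon\}$. So this pair of sublevels has non-zero $H_m$. Thus $w(q)$ is the value of $\Phi$ at a critical point of Morse index $m$, that is, of signature zero.

Near a point of $U_0$, the set $\cC_S$ is a disjoint union of finitely many $C^1$ graphs $\xi=\xi_i(q)$. The critical values $s_i(q)=S(q;\xi_i(q))$ satisfy $ds_i(q)=j_S(q;\xi_i(q))$. So they are $C^2$ functions and, $j_S$ being injective, $d(s_i-s_j)$ does not vanish for $i\neq j$. The sets $\{s_i=s_j\}$ are then hypersurfaces. Consequently the set $U\subset U_0$ where the critical values are pairwise distinct is open and has full measure. Near a point of $U$, the continuous function $w$ coincides with a single $s_i$. There, $dw(q)=j_S(q;\xi_i(q))$, and $\xi_i(q)$ is the critical point found in the previous paragraph.
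\end{proof}

\section{Dynamical Maslov index and proof of Theorem \ref{Tmain}}\label{Sproof}

\subsection{From conformally symplectic to exact isotopies}
Let $\cl$ be the graph of the closed form $\nu$, and write $\phi_t^*\omega=a_t\omega$. The factor $a_t$ is continuous and positive. The form $\beta_t=\phi_t^*\lambda-a_t\lambda$ is closed\footnote{For a form that is only continuous, this means locally exact. It follows here from Stokes' formula, and the cohomology class is defined by the periods.}, and its class in $H^1(\M;\R)=H^1(M;\R)$ is continuous in $t$. Fix smooth closed forms whose classes are a basis of $H^1(M;\R)$, and let $\eta_t$ be their linear combination such that
\[
[\eta_t]=a_t[\nu]+[\beta_t].
\]
In particular $[\eta_0]=[\nu]$. Define
\[
\tau_t(q,p)=(q,a_tp+\eta_t(q)),\qquad\psi_t=\tau_t^{-1}\circ\phi_t\circ\tau_0,\qquad\cl_0=\tau_0^{-1}(\cl).
\]
Then $\psi_0=\Id$, and $\cl_0$ is the graph of $\nu-\eta_0=dg$ for some $g\in C^2(M)$. Pulling back $\lambda$ by $\tau_t\circ\psi_t=\phi_t\circ\tau_0$, we get
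\[
a_t(\psi_t^*\lambda-\lambda)=a_t\pi^*\eta_0+\tau_0^*\beta_t-\psi_t^*\pi^*\eta_t .
\]
As $\tau_0$ and $\psi_t$ are homotopic to the identity, the right-hand side is a closed form of class $a_t[\nu]+[\beta_t]-[\eta_t]=0$. So every $\psi_t$ is exact.

\subsection{Proof of Theorem \ref{Tmain}}
Let $(S_t)$ be given by Proposition \ref{Pgf} for $(\psi_t)$ and $\cl_0$. Since $\cl_0$ is a graph, $H_{S_0}$ is invertible everywhere on $\cl_0$, and its signature is locally constant. By Proposition \ref{Pselector}, this signature vanishes above a dense subset of $M$, hence on all of $\cl_0$.

Let $x_0\in\cl_0$ and $x=\tau_0(x_0)\in\cl$. We have $D\phi_t(T_x\cl)=D\tau_t\big(T_{\psi_t(x_0)}\psi_t(\cl_0)\big)$. By \eqref{Einv} and Proposition \ref{Psign},
\begin{equation}\label{Ekey}
\DMI\big(T_x\cl,(\phi_s)_{s\in[0,1]}\big)=\tfrac12\sgn H_{S_1}(\psi_1(x_0)).
\end{equation}

Now let $w$ and $U$ be given by Proposition \ref{Pselector} for $S_1$, and set $\eta=\eta_1$ and $u=a_1w$. For $q\in U$ there is $x_0\in\cl_0$ with $dw(q)=\psi_1(x_0)$. The point $x=\tau_0(x_0)$ of $\cl$ satisfies
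\[
\phi_1(x)=\tau_1(dw(q))=\eta(q)+du(q).
\]
The matrix $H_{S_1}(dw(q))$ is invertible and $D\tau_1$ preserves $V$, so $D\phi_1(T_x\cl)$ is transverse to the fiber. This matrix has signature zero, so the index \eqref{Ekey} vanishes. \qed

\section{Applications and proofs of the corollaries}\label{Sappl}

\subsection{Proof of Corollary \ref{Cmeasure}}
As in \cite{AFR}, we take a limit of empirical measures along the orbits given by Theorem \ref{Tmain}. To pass to the limit we follow Ruelle's continuity argument \cite{Rue}, as adapted in \cite[Section 3]{AFi}, which makes the angular Maslov index unnecessary. Write $I_t(L)=\DMI(L,(\phi_s)_{s\in[0,t]})$. The following estimate is classical, and holds for every conformally symplectic isotopy starting at the identity.

\begin{lemma}\label{Losc}
Let $t\geq0$, $x\in\M$ and $L\in\Lambda_x$. For all $(t',x')$ close enough to $(t,x)$ and all $L'\in\Lambda_{x'}$, we have $|I_{t'}(L')-I_t(L)|\leq2d$. Moreover, $I_t$ is a Borel function.
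\end{lemma}

\begin{proof}[Proof of Lemma \ref{Losc}]
As $\Lambda_x$ is compact, it is enough to treat $L'$ close to a given $L''\in\Lambda_x$. Choose $K\in\Lambda_x$ transverse to $V$, $D\phi_t^{-1}V$, $L$ and $L''$. In cotangent charts at $x$ and $\phi_t(x)$, the subspaces $K$ and $D\phi_tK$ are graphs of symmetric matrices, and we extend them as constant fields.

The elements of $\Lambda_x$ transverse to $K$ form an affine space, in which we join $L$ to $L''$. Adding a short path from $(t,L'')$ to $(t',L')$, we get a path $(t_\theta,L_\theta)_{\theta\in[0,1]}$ from $(t,L)$ to $(t',L')$ along which $L_\theta$ is transverse to $K$ and $D\phi_{t_\theta}L_\theta$ is transverse to $D\phi_tK$. Homotopy invariance, applied to the square $(\theta,s)\mapsto D\phi_{st_\theta}L_\theta$, gives
\[
I_{t'}(L')-I_t(L)=\MI\big((D\phi_{t_\theta}L_\theta)_\theta\big)-\MI\big((L_\theta)_\theta\big).
\]
By \eqref{Elocal}, each term on the right has absolute value at most $d$ and is a Borel function of $L'$.
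\end{proof}

It follows that $(t,L)\mapsto I_t(L)$ is bounded on compact sets and that $\DMI_\infty(x)$ does not depend on $L\in\Lambda_x$. Using a partition of unity, we also see that each $I_t$ is within $2d$ of a continuous function.

Let $T$ be the homeomorphism of $\Lambda$ induced by $D\phi_1$, so that $I_{t+1}=I_1+I_t\circ T$. Take the Hamiltonian isotopy that brings a graph to $\cl$, follow it by $(\phi_s)_{s\in[0,n]}$, and apply Theorem \ref{Tmain}. The first part of this isotopy contributes a bounded amount to the index. We thus obtain tangent spaces $L_n$ of $\cl$ such that the sequence $(I_n(L_n))_n$ is bounded.

The measures $\nu_n=\frac1n\sum_{i=0}^{n-1}\delta_{T^iL_n}$ are supported in a fixed compact subset of $\Lambda$. A subsequence converges weakly to a $T$-invariant probability measure $\nu_\infty$, whose projection $\mu$ on $\M$ is $\phi_1$-invariant and supported in $\Omega$. For a fixed integer $k\geq1$, the relation $I_k=\sum_{i=0}^{k-1}I_1\circ T^i$ gives
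\[
\int I_k\,d\nu_n=\frac kn\,I_n(L_n)+O\Big(\frac{k^2}n\Big)\underset{n\to\infty}{\longrightarrow}0 .
\]
Since $I_k$ is within $2d$ of a continuous function, we deduce that
\[
k\,\Big|\int I_1\,d\nu_\infty\Big|=\Big|\int I_k\,d\nu_\infty\Big|\leq4d .
\]
This holds for every $k$, so $\int I_1\,d\nu_\infty=0$. The difference $I_t-I_{\lfloor t\rfloor}$ is uniformly bounded on the support of $\nu_\infty$. By Birkhoff's theorem, $\DMI_\infty$ therefore exists $\mu$-almost everywhere and $\int\DMI_\infty\,d\mu=\int I_1\,d\nu_\infty=0$.

If $(\phi_t)$ is a flow, it preserves the set $\Omega$ and the function $\DMI_\infty$. We then replace $\mu$ by $\int_0^1(\phi_s)_*\mu\,ds$. \qed

\subsection{Proof of Corollary \ref{Cindep}}
Given two isotopies from the identity to the same map, run through the first one and then backwards through the second one. The result is an isotopy from the identity to itself. Under it each $L\in\Lambda$ describes a loop, whose Maslov index is the difference of the two dynamical indices of $L$. By homotopy invariance, this difference is locally constant on $\Lambda$. By Theorem \ref{Tmain}, it vanishes somewhere above each component of $M$, and therefore everywhere. \qed

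\end{document}
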